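\documentclass[10pt]{article}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\LSVC}{\textsc{LS-Vertex Cover}}
\newcommand{\PLSVC}{\textsc{pLS-Vertex Cover}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\problem}[5]{%
\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
#1\\[4pt]
\begin{tabular}{l p{0.78\textwidth}}
Input: & #2\\ Parameter: & #3\\ #4: & #5
\end{tabular}\end{minipage}}\end{center}}

\title{Permissive Local Search Made Elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local search step tries to improve a given solution by exchanging at most
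$k$ elements. A \emph{strict} step must return a solution within this radius.
A \emph{permissive} step may return any better solution, and may give up only
if the radius contains none.

Gaspers, Kim, Ordyniak, Saurabh, and Szeider (AAAI 2012) separated the two
notions. For \textsc{Vertex Cover} on 2-subdivided graphs, optimization is
NP-hard and the strict step is W[1]-hard, yet the permissive step is
fixed-parameter tractable, even on all $\beta$-separable graphs.

We give a short and elementary proof of this theorem. Hardness takes a single
reduction. The algorithm is deterministic from the outset, and its analysis
uses only bipartite matching and the fact that a polynomial has few roots. It
applies to all graphs of bounded degeneracy and stays within the original time
bound.
\end{abstract}

\section{Introduction}

Local search attacks a hard optimization problem by making small improvements
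to a feasible solution until none is left. When an improvement may exchange up
to $k$ elements, trying all candidates costs $n^{O(k)}$ time per step.
Parameterized complexity~\cite{DF99} asks whether $f(k)n^{O(1)}$ time is
enough. If so, the step is \emph{fixed-parameter tractable} (FPT);
W[1]-hardness is the standard evidence that it is not.

The answer can depend on what the step is allowed to return. In \emph{strict}
local search, the better solution has to lie in the $k$-exchange neighborhood.
In \emph{permissive} local search, introduced by Marx and
Schlotter~\cite{MS11}, any better solution is acceptable, and the algorithm
may report failure only when the neighborhood contains no improvement. Krokhin
and Marx~\cite{KM12} asked whether the permissive step can be FPT when both
optimization and the strict step are hard. Gaspers et al.~\cite{GKOSS12} showed
that it can.

\begin{theorem}[Gaspers et al.~\cite{GKOSS12}]\label{thm:main}
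For \textsc{Vertex Cover} the following hold.
\begin{enumerate}
\item[(a)] Strict local search is {\rm W[1]}-hard on 2-subdivided graphs.
\item[(b)] For each fixed $\beta$, permissive local search on
$\beta$-separable graphs takes deterministic time
$2^q q^{O(\log q)}n^{O(1)}$, where $q=(\beta+1)k$. For $\beta=2$ this includes
all 2-subdivided graphs.
\item[(c)] Finding an optimum is {\rm NP}-hard on 2-subdivided graphs.
\end{enumerate}
\end{theorem}

\paragraph{Relevant results.}
Fellows et al.~\cite{FFLRSV12} proved that the strict problem is W[1]-hard on
3-degenerate graphs. The proof of (a) in~\cite{GKOSS12} passes through the
problem \textsc{Hall Set} and normalizes solutions by a reduction rule with a
case analysis. The proof of (b) covers a possible improvement by an independent
set and then computes a bipartite matching. The independent sets come from a
random coloring, which is pruned in two stages along a partition of the graph
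and then derandomized with the splitter-based universal sets of Naor, Schulman,
and Srinivasan~\cite{NSS95}.

The closest later work is the independence covering lemma of Lokshtanov,
Panolan, Saurabh, Sharma, and Zehavi~\cite{LPSSZ20}. It obtains such
independent sets in any graph of bounded degeneracy by a simpler pruning rule,
and so offers a shorter route to (b). Its deterministic versions still import
lopsided universal sets or perfect hash families. Katzmann and
Komusiewicz~\cite{KK17} and Komusiewicz and Morawietz~\cite{KM22} gave strict
algorithms for other structural parameters.

\paragraph{Our results.}
We prove all of Theorem~\ref{thm:main}, with two simplifications.
\begin{itemize}
\item For (a) we reduce directly from \textsc{Clique}. The graph is the one
built in~\cite{GKOSS12}. The normalization rule and its case analysis are
replaced by one observation: a minimal Hall set has no private neighbor.
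\item For (b) we need no probabilistic analysis, no partition of the graph, and
no imported derandomization theorem. Only $\lceil k/2\rceil$ vertices have to
leave the cover, so we can afford a universal set of \emph{quadratic} size in
the number of patterns. Such a set is given by one formula and verified in a
few lines. The resulting time is $2^{(d+1)(k+1)}n^{O(1)}$ on $d$-degenerate
graphs, which gives (b) without the factor $q^{O(\log q)}$.
\end{itemize}
The ingredients of the algorithm are not new. The plan of covering and then
matching is from~\cite{GKOSS12}, and the pruning rule is from~\cite{LPSSZ20}.
The bound $\lceil k/2\rceil$ is exploited in~\cite{KK17,KM22}. The formula is
the powering construction of Alon, Goldreich, H{\aa}stad, and
Peralta~\cite{AGHP92}, and small-bias spaces of this kind have been known to
yield universal sets since Naor and Naor~\cite{NN93}. Our contribution to (b)
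is to notice that the halving pays exactly for the crude construction, so that
a proof from first principles reaches the full time bound. Part (c) is due to
Poljak~\cite{P74}, and we include its short proof.

\section{Preliminaries}

Graphs are finite and simple, $n$ is the number of vertices, and
$[n]=\{1,\dots,n\}$. For a vertex set $W$, we write $N(W)$ for the set of
vertices outside $W$ with a neighbor in $W$. We write $\dist(S,S')$ for the
size of the symmetric difference of $S$ and $S'$.

A graph is \emph{2-subdivided} if it arises from some graph by replacing every
edge with a path of three edges. A graph is \emph{$d$-degenerate} if each of
its nonempty subgraphs has a vertex of degree at most $d$. Repeatedly removing
a vertex of minimum degree orders such a graph so that every vertex has at most
$d$ later neighbors.

We use four textbook facts: \textsc{Vertex Cover} is NP-hard~\cite{K72};
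\textsc{Clique} is W[1]-hard when parameterized by the clique
size~\cite{DF99}; a maximum independent set of a bipartite graph can be found
in polynomial time by matching~\cite{S03}; and $\F_2$ has irreducible
polynomials of every positive degree.

Let $S$ be a vertex cover. Call $W\subseteq S$ \emph{improving} if $W$ is
independent and $|N(W)\setminus S|<|W|$. The next lemma, a variant of a
characterization in~\cite{GKOSS12}, serves both the reduction and the
algorithm.

\begin{lemma}\label{lem:half}
There is a vertex cover $S'$ with $|S'|<|S|$ and $\dist(S,S')\le k$ if and only
if there is an improving set of size at most $\lceil k/2\rceil$.
\end{lemma}
\begin{proof}
If $W$ is such a set, then $(S\setminus W)\cup N(W)$ is a smaller vertex cover
at distance at most $2|W|-1\le k$ from $S$. Conversely, given $S'$, let
$D=S'\setminus S$ and choose $W\subseteq S\setminus S'$ with $|W|=|D|+1$. As
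$W$ avoids the cover $S'$, it is independent and $N(W)\setminus S\subseteq D$.
So $W$ is improving, and $2|W|-1=|W|+|D|\le k$.
\end{proof}

\section{Hardness proofs}

We begin with the strict problem.

\problem{\LSVC}{A graph $G$ with a vertex cover $S$, and an integer $k\ge1$.}
{$k$.}{Question}{Does some vertex cover $S'$ satisfy $|S'|<|S|$ and
$\dist(S,S')\le k$?}

When $S$ is one side of a bipartite graph, the improving sets are the
\emph{Hall sets}, that is, the sets $W\subseteq S$ with $|N(W)|<|W|$.

\begin{lemma}\label{lem:private}
If $W$ is an inclusion-minimal Hall set, then no vertex has exactly one
neighbor in $W$.
\end{lemma}
\begin{proof}
Otherwise, delete that neighbor from $W$. This lowers $|W|$ by one and $|N(W)|$
by at least one, and so leaves a smaller Hall set.
\end{proof}

\begin{theorem}\label{thm:hard}
\LSVC{} is {\rm W[1]}-hard on 2-subdivided graphs.
\end{theorem}
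\begin{proof}
Let $(H,r)$ be an instance of \textsc{Clique}, where we may assume
$4\le r\le|V(H)|$. Let $U$ be a set of $\binom r2-r-1$ new vertices, and put
$\Delta=|U|+2$. To build $G$, start with the vertices $E(H)\cup V(H)\cup U$ and
no edges. For every $e\in E(H)$ and each of the $\Delta$ vertices
$b\in e\cup U$, add a path $e,c_{eb},s_{eb},b$ with two new inner vertices
(Figure~\ref{fig:red}). Let $S$ consist of $E(H)$ and all vertices $s_{eb}$.
Then $G$ is 2-subdivided, and every edge of $G$ has exactly one end in $S$. Put
$p=(\Delta+1)\binom r2$ and $k=2p-1$. The construction takes polynomial time
and $k$ depends only on $r$. By Lemma~\ref{lem:half}, it remains to show that
$H$ has an $r$-clique exactly when $S$ contains a Hall set of size at most $p$.

For a nonempty $F\subseteq E(H)$, let $V(F)$ be the set of its endpoints and
let $\widehat F=F\cup\{s_{eb}: e\in F,\ b\in e\cup U\}$. Then
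$|\widehat F|=(\Delta+1)|F|$ and $|N(\widehat F)|=\Delta|F|+|V(F)|+|U|$. Hence
$\widehat F$ is a Hall set of size at most $p$ if and only if
\begin{equation}\label{eq:hall}
|F|\le\binom r2\qquad\text{and}\qquad |F|-|V(F)|\ge\binom r2-r.
\end{equation}
The edge set of an $r$-clique satisfies~\eqref{eq:hall}.

Conversely, let $W$ be an inclusion-minimal Hall set with $|W|\le p$. The only
neighbors of $c_{eb}$ are $e$ and $s_{eb}$, so by Lemma~\ref{lem:private} the
set $W$ contains both or neither. Thus $W=\widehat F$ for a nonempty $F$, which
satisfies~\eqref{eq:hall}. For $v=|V(F)|$ this gives $v\le r$, and also
$\binom v2-v\ge|F|-v\ge\binom r2-r$. Since $\binom v2-v$ is strictly increasing
for $v\ge2$, we get $v=r$ and $|F|=\binom r2$. So $V(F)$ is an $r$-clique.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[cov/.style={circle,draw,fill=black,inner sep=1.7pt},
                    unc/.style={circle,draw,fill=white,inner sep=1.7pt}]
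\node[cov,label=left:$e$] (e) at (0,0) {};
\node[unc,label=above:$c_{eb}$] (c1) at (1.5,0.6) {};
\node[cov,label=above:$s_{eb}$] (s1) at (3,0.6) {};
\node[unc,label=above:$b$] (b1) at (4.5,0.6) {};
\node[unc] (c2) at (1.5,0) {};
\node[cov] (s2) at (3,0) {};
\node[unc] (b2) at (4.5,0) {};
\node[unc] (c3) at (1.5,-0.6) {};
\node[cov] (s3) at (3,-0.6) {};
\node[unc] (b3) at (4.5,-0.6) {};
\draw (e)--(c1)--(s1)--(b1) (e)--(c2)--(s2)--(b2) (e)--(c3)--(s3)--(b3);
\node[right] at (4.8,0.3) {the two ends of $e$};
\node[right] at (4.8,-0.6) {each vertex of $U$};
\end{tikzpicture}
\caption{The paths at one edge $e$ of $H$. Black vertices belong to $S$.}
\label{fig:red}
\end{figure}

This proves Theorem~\ref{thm:main}(a). The same argument shows that detecting a
Hall set of size at most $p$ is W[1]-hard on 2-subdivided graphs, which is the
intermediate result of~\cite{GKOSS12}.

\section{FPT Algorithm}

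We turn to the permissive problem.

\problem{\PLSVC}{A graph $G=(V,E)$ with a vertex cover $S$, and an integer
$k\ge1$.}{$k$.}{Task}{Return any vertex cover smaller than $S$, or correctly
report that no smaller vertex cover lies within distance $k$ of $S$.}

\begin{definition}[\cite{GKOSS12}]
A graph is \emph{$\beta$-separable} if its vertices can be split into $V_1$ and
$V_2$ so that $V_1$ induces a graph of maximum degree at most $\beta$, and
every vertex of $V_2$ has degree at most $\beta$ in the whole graph.
\end{definition}

\begin{remark}\label{rem:sep}
A 2-subdivided graph is 2-separable: let $V_2$ be the subdivision vertices. A
$\beta$-separable graph is $\beta$-degenerate, since a nonempty subgraph either
meets $V_2$ or lies inside $V_1$, and in both cases has a vertex of degree at
most $\beta$.
\end{remark}

The algorithm runs through the following family of sets.

\begin{lemma}\label{lem:family}
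Given $n,t\ge1$, one can list in time $4^tn^{O(1)}$ a family $\mathcal C$ of
subsets of $[n]$ such that, whenever $W\subseteq A\subseteq[n]$ and $|A|\le t$,
some $C\in\mathcal C$ has $C\cap A=W$.
\end{lemma}

We prove the lemma after showing how it is used.

\begin{theorem}\label{thm:fpt}
\PLSVC{} can be solved deterministically in time $2^{(d+1)(k+1)}n^{O(1)}$,
where $d$ is the degeneracy of $G[S]$.
\end{theorem}
\begin{proof}
Identify $V$ with $[n]$ so that every $v\in S$ has at most $d$ neighbors
$u\in S$ with $u>v$, and call these the \emph{later neighbors} of $v$. Let
$I=V\setminus S$, and apply Lemma~\ref{lem:family} with
$t=(d+1)\lceil k/2\rceil$. For each $C\in\mathcal C$, put
\[
Q_C=\{v\in C\cap S:\ \text{no later neighbor of $v$ lies in $C$}\}.
\]
Of any two adjacent vertices in $C\cap S$, the earlier one is left out, so
$Q_C$ is independent. Hence $G[I\cup Q_C]$ is bipartite, and we compute a
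maximum independent set $J$ in it. If $|J|>|I|$, we return $V\setminus J$,
which is a vertex cover of $G$ smaller than $S$. If this never happens, we
report that there is no improvement within distance $k$.

Suppose that there is such an improvement. Lemma~\ref{lem:half} gives an
improving set $W$ with $|W|\le\lceil k/2\rceil$. Let $A$ consist of the
vertices of $W$ and their later neighbors. Then $|A|\le t$, so $C\cap A=W$ for
some $C\in\mathcal C$. As $W$ is independent, those later neighbors lie in
$A\setminus W$ and therefore outside $C$. Thus $W\subseteq Q_C$. Now
$(I\setminus N(W))\cup W$ is an independent set of $G[I\cup Q_C]$ that is
larger than $I$, so the algorithm returns a cover.

Each $C$ costs polynomial time, and $4^t\le2^{(d+1)(k+1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
We may assume $t\le n$. Let $m=t+\lceil\log_2n\rceil$ and let $\F$ be the field
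with $2^m$ elements. View $\F$ as the vector space $\F_2^m$, with dot product
$\langle\cdot,\cdot\rangle$. The family consists of the sets
\[
C_{x,y}=\{i\in[n]:\langle x^i,y\rangle=1\}\qquad(x,y\in\F).
\]
Fix $W\subseteq A$ with $|A|\le t$. For each nonempty $B\subseteq A$, the
polynomial $\sum_{i\in B}z^i$ has at most $n$ roots in $\F$. Together these
polynomials have fewer than $2^tn\le|\F|$ roots, so some $x\in\F$ is a root of
none of them. This says that the vectors $x^i$, $i\in A$, are linearly
independent over $\F_2$. Hence some $y$ has $\langle x^i,y\rangle=1$ for
$i\in W$ and $\langle x^i,y\rangle=0$ for $i\in A\setminus W$. Then
$C_{x,y}\cap A=W$.

There are $4^m<4^{t+1}n^2$ pairs $(x,y)$, and each set is computed in
polynomial time. An irreducible polynomial defining $\F$ is found by exhaustive
search and trial division in time $4^mm^{O(1)}$.
\end{proof}

On a $\beta$-separable graph we have $d\le\beta$ by Remark~\ref{rem:sep}, so
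the running time is at most $2^{\beta+1}\cdot2^qn^{O(1)}$ with $q=(\beta+1)k$.
As $\beta$ is fixed, this proves Theorem~\ref{thm:main}(b).

For part (c), let $G$ arise from a graph $H$ by subdividing every edge twice,
and let $\tau$ denote the minimum size of a vertex cover. It suffices to show
that $\tau(G)=\tau(H)+|E(H)|$. Given a cover of $H$, pick for each edge an
endpoint in the cover and add the subdivision vertex farther from that
endpoint. This covers $G$. Conversely, a cover $X$ of $G$ contains at least one
subdivision vertex of every edge of $H$, and contains both if the edge has no
endpoint in $X$. If there are $j$ edges of the latter kind, then
$\tau(H)\le|X\cap V(H)|+j\le|X|-|E(H)|$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusion}

The separation of strict from permissive local search needs one reduction, one
explicit family of sets, and bipartite matching. We chose the family for its
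short proof and not for speed. It has about $4^tn^2$ members, whereas the
universal sets of~\cite{NSS95} have $2^tt^{O(\log t)}\log n$. Substituting them
into the proof of Theorem~\ref{thm:fpt} gives time $2^tt^{O(\log t)}n^{O(1)}$
with $t=(d+1)\lceil k/2\rceil$.

Both versions cover every small independent subset of $S$, improving or not. It
would be interesting to know whether a branching algorithm guided by the
matchings can avoid such a covering and still run in single-exponential time.

\end{document}
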